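# Efficient estimation and exact confidence regions for linear processes with infinite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider linear processes whose innovations have an unknown density with tail index $\alpha\in(0,2)$. For stable innovations, non-parametric methods based on the periodogram or on least squares estimate autocorrelations and other spectral parameters at the rate $(n/\log n)^{1/\alpha}$. We show that the optimal rate is $n^{1/\alpha}$, and we determine the local asymptotic minimax risk exactly. We then construct a confidence distribution from the cepstra of the data around the largest observations. It gives estimators which attain the bound, and confidence intervals which are asymptotically exact and optimal. It requires no knowledge of $\alpha$ or of the innovation density, and no symmetry, causality or invertibility. The same results hold for ARMA models. We also prove that no regular estimator with the optimal rate is asymptotically normal.

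*Keywords:* adaptive estimation; cepstrum; confidence region; heavy tail; local asymptotic minimax bound; Pitman estimator; stable process

## 1. Introduction

The basic model for heavy-tailed time series is the linear process
$$
X_t=\sum_{j\in\mathbb Z}\psi_jZ_{t-j},\tag{1.1}
$$
whose i.i.d. innovations have tails of index $\alpha\in(0,2)$. It has no covariance function, but its power transfer function still defines autocorrelations, prediction coefficients and other parameters of Whittle type. Define $a_n$ by $nP(|Z_1|>a_n)=1$. For stable innovations, $a_n$ is of order $n^{1/\alpha}$.

Non-parametric inference for (1.1) has relied on quadratic statistics. Davis and Resnick [8] found the limit law of the sample autocorrelation, whose rate in the stable case is $(n/\log n)^{1/\alpha}$. Mikosch et al. [18] and Klüppelberg and Mikosch [15] developed the frequency domain theory. On this basis, Akashi, Liu and Taniguchi [1] proposed empirical likelihood confidence regions for symmetric stable innovations with $1\le\alpha<2$. Their regions have the same rate, and their critical values depend on $\alpha$ and on the filter. Cavaliere, Georgiev and Taylor [5] obtained bootstrap inference from a least squares autoregressive sieve.

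For autoregressions of finite order, the rate $a_n$ is reached by M-estimators (Davis, Knight and Liu [6]) and by stable maximum likelihood (Andrews, Calder and Davis [2]). Their limit laws are intractable and are approximated by a bootstrap of reduced sample size (Davis and Wu [9]). Normal limits have been obtained at slower rates, by weighting (Ling [17]) and by trimming (Hill [12], Wu and Cui [22]).

These works do not say how accurately the parameters can be estimated, or whether that accuracy is available when the innovation law is unknown. Local asymptotic normality fails, and we know of no efficiency bound even for the stationary AR(1) model with infinite variance. In this paper we answer both questions.

1. We derive a local asymptotic minimax bound at the rate $a_n$. It applies to all estimators, even when the innovation density is known.
2. We construct one procedure which attains the bound without knowledge of the density or of $\alpha$. The same procedure gives confidence regions with asymptotically exact coverage.
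3. We show that normal limits are impossible for regular estimators at the rate $a_n$. Some loss of rate in [12, 17, 22] is therefore unavoidable.

Near a very large innovation $Z_\tau$, the path of (1.1) looks like a multiple of the filter (Rootzén [21], Davis and Resnick [7]). We use the next term of this approximation. The complex cepstrum [19] of the data around $\tau$ turns out to be $c_j+Z_{\tau+j}/Z_\tau+o_p(1/a_n)$, where $c$ is the cepstrum of the filter. This is a location model, and we prove that such pieces of the sample carry asymptotically all the information.

The treatment of location models is that of Pitman [20] and Girshick and Savage [10], and the use of Bayes rules in non-regular limit experiments goes back to Ibragimov and Has'minskii [13]. The closest precedent is Koul and Pflug [16], who found a translation invariant limit experiment and adaptive Pitman-type estimators for the explosive AR(1) model. For stable autoregressions, our limiting likelihood ratio is the one found in [2].

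Section 2 describes the model and its limit experiment. The non-parametric results are stated in Section 3 and the parametric ones in Section 4. Section 5 gives examples, and Section 6 contains the proofs.

We identify a real sequence $x=(x_j)_{j\in\mathbb Z}$ with the function $x(\omega)=\sum x_je^{\mathrm ij\omega}$, so that products of functions are convolutions of sequences. We write $\|x\|_r$ for the $\ell^r$ norm, $\langle x,y\rangle=\sum x_jy_j$, and $\mathbf e_j$ for the unit sequences. For probability measures, $\|P-Q\|=\sup_A|P(A)-Q(A)|$, and $P-x$ is the translate of $P$ by $-x$. Convergence in law is denoted by $\Rightarrow$; for random probability measures it refers to the weak topology. Constants $C$ may change from line to line, and we often write $a$ for $a_n$.

## 2. Fundamental setting

**Assumption 2.1.** The $Z_t$ are i.i.d. with density $p$, and the following hold.

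(i) $P(|Z_1|>x)$ is regularly varying with index $-\alpha$, where $0<\alpha<2$. The ratio $P(Z_1>x)/P(|Z_1|>x)$ has a limit $p_+$, and $|x|p(x)\le CP(|Z_1|>|x|)$.

(ii) $p$ is positive and absolutely continuous, and $\mathcal I=\int p'^2/p<\infty$.

This covers all non-Gaussian stable laws which are not totally skewed, and Student laws with fewer than two degrees of freedom. No centering is assumed.

Fix $0<\delta<\min(1,\alpha)$. Let $\mathcal A$ be the space of real sequences with
$$
\|x\|_{\mathcal A}=\sum_j(1+|j|)|x_j|^\delta<\infty ,
$$
and let $\mathcal A_0=\{x\in\mathcal A:x_0=0\}$. The space $\mathcal A$ is complete, and $\|xy\|_{\mathcal A}\le\|x\|_{\mathcal A}\|y\|_{\mathcal A}$. The condition $\psi\in\mathcal A$ is the summability condition used in [1].

**Remark 2.1.** Every $\psi\in\mathcal A$ without real zeros can be written uniquely as
$$
\psi(\omega)=Se^{\mathrm is\omega}e^{c(\omega)},\qquad S\in\mathbb R\setminus\{0\},\ s\in\mathbb Z,\ c\in\mathcal A_0.\tag{2.1}
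$$
Indeed, after division by $\pm e^{\mathrm is\omega}$ we may suppose that $\psi$ has winding number zero and is positive at $\omega=0$. Put $m=\min|\psi(\omega)|$, and take a partial Fourier sum $P$ with $\|\psi-P\|_{\mathcal A}<(m/3)^\delta$. Repeated integration by parts gives $\|P^{-l}\|_{\mathcal A}\le Cl^C(2m/3)^{-l\delta}$. Hence $\log P-\sum_{l\ge1}(P-\psi)^lP^{-l}/l$ converges in $\mathcal A$ to $\log\psi$.

The factors $S$ and $e^{\mathrm is\omega}$ only rescale and relabel the innovations. We therefore take $\psi=e^c$ and use the *cepstrum* $c$ as the parameter, in the spirit of Bloomfield [4].

**Assumption 2.2.** The cepstrum belongs to $\mathcal M=\{c\in\mathcal A_0:c_j=0\text{ for }j\notin\mathcal L\}$, where $\mathcal L=\mathbb Z\setminus\{0\}$ or $\mathcal L=\{1,2,\dots\}$.

The first choice allows all filters in $\mathcal A$ without zeros. The second describes the causal and invertible ones.

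Let $\Theta\subset\mathbb R^q$ be compact, and let $\varphi(\omega;\theta)\in\mathbb R^q$ be even in $\omega$. For a continuous function $g$, put
$$
G(\theta;g)=\frac1{2\pi}\int_{-\pi}^{\pi}\varphi(\omega;\theta)g(\omega)\,d\omega .
$$
For $c\in\mathcal A_0$, let $\theta(c)$ be a measurably chosen minimizer of $|G(\theta;|e^c|^2)|$ over $\Theta$. The choice $\varphi=\partial f(\omega;\theta)^{-1}/\partial\theta$ gives the Whittle-type parameters of [1].

**Assumption 2.3.** Let $g=|e^c|^2$ be the true power transfer function.

(i) The map $\theta\mapsto\varphi(\cdot;\theta)$ is continuous into $\mathcal A^q$, and $\partial\varphi/\partial\theta'$ is jointly continuous for $\theta\in\operatorname{Int}\Theta$.

(ii) The equation $G(\theta;g)=0$ has a unique solution $\theta_0$. It lies in $\operatorname{Int}\Theta$, and $\Gamma=\partial G(\theta_0;g)/\partial\theta'$ is non-singular.

(iii) The components of $\varphi(\cdot;\theta_0)$ are linearly independent.

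Let $y_j$ be the Fourier coefficients of $y=\varphi(\cdot;\theta_0)g$, and put
$$
b_j=-2\Gamma^{-1}y_j,\qquad \eta(h)=\sum_jb_jh_j .
$$
Then $b\in\mathcal A^q$, $b_0=0$, $b_{-j}=b_j$, and the $b_j$ with $j\ge1$ span $\mathbb R^q$.

Let $H$ be the space of finitely supported elements of $\mathcal M$. For $h\in H$, let $P_{n,h}$ be the law of $(X_1,\dots,X_n)$ under the cepstrum $c+h/a_n$, and let $\theta_{n,h}=\theta(c+h/a_n)$.

We now define the limit experiment. Let $J_i=\epsilon_i(E_1+\dots+E_i)^{-1/\alpha}$, where the $E_i$ are standard exponential and the signs $\epsilon_i$ equal $1$ with probability $p_+$. Let $\xi_{ij}$, for $i\ge1$ and $j\ne0$, have density $p$. The $E_i$, $\epsilon_i$ and $\xi_{ij}$ are all independent. Denote by $Q_h$ the law of $(J,Y)$, where
$$
Y_{ij}=J_ih_j+\xi_{ij}.\tag{2.2}
$$
Its likelihood ratio under $Q_0$ is
$$
L(h)=\prod_{i\ge1}\prod_{j\ne0}\frac{p(\xi_{ij}-J_ih_j)}{p(\xi_{ij})}.
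$$
Given $(J,\xi)$, draw $U_j$, $j\in\mathcal L$, independently from the densities proportional to $u\mapsto L(u\mathbf e_j)$. Define the random probability measure
$$
\Lambda=\text{conditional law of }\sum_{j\in\mathcal L}b_jU_j\text{ given }(J,\xi).\tag{2.3}
$$
Lemma 6.2 shows that it is well defined. For a loss $w\ge0$ on $\mathbb R^q$, put
$$
\mathcal R(w)=E\inf_{d\in\mathbb R^q}\int w(d-x)\,\Lambda(dx).
$$
We call $w$ a *convex loss* if $w(x)=w_0(Vx)$, where $V$ is a matrix of full row rank and $w_0\ge0$ is convex, Lipschitz and tends to infinity at infinity.

## 3. Main results

Assumptions 2.1–2.3 are in force throughout this section. We begin with the lower bound.

**Theorem 3.1.** *There are probability measures $\mu_m$, each uniform on a cube in a finite-dimensional subspace of $H$, with the following property. Let $w$ be a convex loss, or a bounded uniformly continuous loss. Then every sequence of estimators $T_n$ satisfies*
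$$
\liminf_{m\to\infty}\liminf_{n\to\infty}\int E_{n,h}\,w\bigl(a_n(T_n-\theta_{n,h})\bigr)\,\mu_m(dh)\ge\mathcal R(w).
$$

In particular, $\mathcal R(w)$ is a local asymptotic minimax lower bound. The estimators may depend on $p$ and $c$.

We next describe the procedure. Its tuning constants depend on $n$ only:
$$
k=\lceil\log n\rceil,\qquad N=\lfloor n^{1/2}\rfloor,\qquad \ell=\lfloor n^{1/4}\rfloor,\qquad\beta=e^{-\sqrt{\log n}} .
$$

*Step 1.* For $i=1,\dots,k$, let $t_i$ maximize $|X_t|$ over those $t\in(N,n-N]$ which are at distance more than $2N$ from $t_1,\dots,t_{i-1}$. Factorize as in (2.1):
$$
W_i(\omega)=\sum_{|t-t_i|\le N}X_te^{\mathrm it\omega}=S_ie^{\mathrm is_i\omega}e^{\hat c_i(\omega)} .
$$

*Step 2.* Compute the residuals $\hat Z_t=\sum_{|j|\le\ell}(e^{-\hat c_1})_jX_{t-j}$ and the density estimate
$$
\hat p(x)=\frac{1\{|x|\le\beta^{-1/4}\}}{(n-2\ell)\beta}\sum_{t=\ell+1}^{n-\ell}\Bigl(1-\frac{|x-\hat Z_t|}{\beta}\Bigr)_+ .
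$$

*Step 3.* For $j\in\mathcal L$ with $|j|\le k$, draw $c_j^*$ independently from the densities proportional to
$$
x\mapsto\prod_{i=1}^k\hat p\bigl(S_i(\hat c_{ij}-x)\bigr).
$$
Put $c_j^*=0$ for the other $|j|\le k$, and $c_j^*=\hat c_{1j}$ for $|j|>k$. Let $\hat\Pi_n$ be the conditional law of $\theta^*=\theta(c^*)$ given the data.

If a step is undefined, let $\hat\Pi_n$ be any fixed law on $\Theta$. This event has probability tending to zero.

In the next two theorems, the data are generated by an arbitrary sequence $c_n\in\mathcal M$ with $\|c_n-c\|_{\mathcal A}\to0$, and $\theta_n=\theta(c_n)$. This includes the fixed model and all the alternatives $P_{n,h}$.

**Theorem 3.2.** *Let $\hat\Lambda_n$ be the conditional law of $a_n(\theta^*-\theta_n)$ given the data. Then $\hat\Lambda_n\Rightarrow\Lambda$.*

**Theorem 3.3.** *Let $0<\gamma<1$.*

(i) *Let $w$ be a convex loss, and let $\hat\theta_n$ minimize $\int w(a_n(\theta-\vartheta))\hat\Pi_n(d\vartheta)$ over $\theta\in\mathbb R^q$. Then $a_nV(\hat\theta_n-\theta_n)$ has a limit law which does not depend on the sequence $c_n$, and*
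$$
\lim_{M\to\infty}\lim_{n\to\infty}E\min\{w(a_n(\hat\theta_n-\theta_n)),M\}=\mathcal R(w)<\infty .
$$

(ii) *For $v\ne0$, let $\hat q_\gamma$ be the $\gamma$-quantile of $v'\theta^*$ under $\hat\Pi_n$. Then $P(v'\theta_n\le\hat q_\gamma)\to\gamma$.*

(iii) *Take $w(x)=|x|$ in* (i), *and let $C_n$ be the smallest closed ball with centre $\hat\theta_n$ and $\hat\Pi_n(C_n)\ge1-\gamma$. Then $P(\theta_n\in C_n)\to1-\gamma$, and the radius of $C_n$ is $O_p(1/a_n)$.*

**Remark 3.1.** If $w$ is positively homogeneous, $a_n$ drops out of the definition of $\hat\theta_n$. This applies to $|x|$ and to the quantile loss $w_\gamma(x)=(1-\gamma)(v'x)_++\gamma(v'x)_-$, whose minimizer is $\hat q_\gamma$.

The interval score [11] of an interval $[l,u]$ for $v'\theta$ is
$$
(u-l)+\tfrac2\gamma\{(l-v'\theta)_++(v'\theta-u)_+\}.
$$
It equals $2/\gamma$ times the sum of the losses $w_{\gamma/2}$ and $w_{1-\gamma/2}$ of the two endpoints. The priors in Theorem 3.1 do not depend on the loss, so the two bounds may be added. Thus $[\hat q_{\gamma/2},\hat q_{1-\gamma/2}]$ has asymptotic coverage $1-\gamma$ and is locally asymptotically minimax for this score among all intervals.

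**Remark 3.2.** For $w(x)=\min\{1,(|x|/r-1)_+\}$, we have $\mathcal R(w)\to1$ as $r\to0$, because $\Lambda$ has a density. Apply Theorem 3.1 to a point of a confidence region. It follows that no region has asymptotic coverage at least $1-\gamma$ and diameter $o_p(1/a_n)$ under every $P_{n,h}$.

Call $T_n$ *regular* if $a_n(T_n-\theta_{n,h})\Rightarrow T$ under $P_{n,h}$ for every $h\in H$, where the law of $T$ does not depend on $h$.

**Theorem 3.4.** *There is $C<\infty$ such that the limit of every regular estimator satisfies*
$$
P(|T|\ge u)\ge\tfrac14\exp(-Cu^\alpha),\qquad u>0 .
$$
*In particular, $T$ is not Gaussian.*

## 4. Parametric models

We now let the cepstrum be a known function $c(\theta)$ of the parameter. The density $p$ remains unknown.

**Assumption 4.1.** The map $\theta\mapsto c(\theta)\in\mathcal A_0$ is one-to-one on the compact set $\Theta$, and each $c_j$ is continuous. Near $\theta_0\in\operatorname{Int}\Theta$, each $c_j$ is twice continuously differentiable, and $c_j$ and its first two derivatives are bounded there by $\bar c_j$, where $\bar c\in\mathcal A$. The vectors $D_j=\partial c_j(\theta_0)/\partial\theta$ span $\mathbb R^q$.

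This holds for identifiable ARMA models without roots on the unit circle, whether or not they are causal or invertible.

Put $Du=(D_j'u)_j$, $H=\{Du:u\in\mathbb R^q\}$ and $\eta(Du)=u$. For $h=Du$, let $\theta_{n,h}=\theta_0+u/a_n$, and let $P_{n,h}$ be the corresponding law. Let $\Lambda$ have density proportional to $u\mapsto L(Du)$. In place of Step 3, let $\hat\Pi_n$ have density on $\Theta$ proportional to
$$
\prod_{i=1}^k\prod_{0<|j|\le k}\hat p\bigl(S_i(\hat c_{ij}-c_j(\theta))\bigr).\tag{4.1}
$$

**Theorem 4.1.** *Under Assumptions 2.1 and 4.1, Theorems 3.1–3.4 hold with these definitions, where $c_n=c(\theta_n)$ for an arbitrary sequence $\theta_n\to\theta_0$.*

## 5. Examples

For the autocorrelation $\rho(l)=\sum\psi_j\psi_{j+l}/\sum\psi_j^2$ with $l\ge1$, take $\varphi=\cos l\omega-\theta$ and $\Theta=[-1,1]$. Assumption 2.3 always holds, and
$$
b_j=\rho(l+j)+\rho(l-j)-2\rho(l)\rho(j).
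$$
For symmetric stable innovations, the intervals of Remark 3.1 are shorter than those based on the sample autocorrelation, or on [1], by a factor of order $(\log n)^{1/\alpha}$.

One window already gives the optimal rate. The estimator $\theta(\hat c_1)$ is the sample autocorrelation of the $2N+1$ observations around the largest one. By (6.4) and Lemma 6.7(c),
$$
a_n\{\theta(\hat c_1)-\rho(l)\}\Rightarrow J_1^{-1}\sum_{j\ne0}b_j\xi_{1j}.
$$
In the stable case it thus converges faster than the sample autocorrelation of the whole series. The other windows and the density estimate serve to reach the optimal constant.

For the causal AR(1) model, $c_j(\theta)=\theta^j/j$ for $j\ge1$. The density of $\Lambda$ is proportional to $\prod_{i,j\ge1}p(\xi_{ij}-J_i\theta_0^{j-1}u)/p(\xi_{ij})$. For stable $p$, the limit of the maximum likelihood estimator in [2] is the mode of this density. The efficient limit for absolute error is its median.

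Our results are asymptotic and concern scalar processes. We have not studied the choice of tuning constants in finite samples.

## 6. Proofs

We treat the non-parametric case (N) and the parametric case (P) together, so that Theorem 4.1 is proved along with the others. We first collect some elementary facts.

By Assumption 2.1(ii), $p$ is bounded and Hölder continuous of order $1/2$, and
$$
1-\int\sqrt{p(z)p(z-x)}\,dz\le\mathcal Ix^2/8 .\tag{6.1}
$$
Hence translating a finite or countable product of copies of $p$ by a vector $x$ changes it by at most $\sqrt{\mathcal I}\|x\|_2$ in $L^1$. We call this the *shift bound*.

For $\delta\le r<\alpha$ and arbitrary random variables $V_j$, subadditivity or Minkowski's inequality gives the first of the bounds
$$
E\Bigl|\sum x_jV_j\Bigr|^r\le\Bigl(\sum|x_j|^\delta\Bigr)^{r/\delta}\sup_jE|V_j|^r,\qquad \sum_{|j|>s}|x_j|^\delta\le\frac{\|x\|_{\mathcal A}}s .\tag{6.2}
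$$

The points $Z_t/a$, $1\le t\le n$, converge in law to the Poisson process $\{J_i\}$ on sets bounded away from zero (see [7]). By Karamata's theorem,
$$
na^{-2}EZ_1^21\{|Z_1|\le\varepsilon a\}\to\frac{\alpha}{2-\alpha}\varepsilon^{2-\alpha}.\tag{6.3}
$$
Also $a=n^{1/\alpha+o(1)}$, so $n/a^2\to0$.

In case (N), suppose that $g_n=|e^{c_n}|^2$ and $\tilde g_n=|e^{\tilde c_n}|^2$ converge uniformly to $g$. By compactness and the implicit function theorem, $\theta(c_n)$ and $\theta(\tilde c_n)$ tend to $\theta_0$ and eventually solve their equations exactly. The mean value theorem gives
$$
\theta(\tilde c_n)-\theta(c_n)=-(\Gamma+o(1))^{-1}G(\theta(c_n);\tilde g_n).\tag{6.4}
$$
In particular, $a(\theta_{n,h}-\theta_0)\to\eta(h)$. In case (P) this is immediate.

### 6.1. The limit experiment

Let $\xi\in\mathbb R^d$ have density $f=p^{\otimes d}$, and let $B$ be a $d\times r$ matrix of rank $r$. Let $\Pi_\xi$ be the law on $\mathbb R^r$ with density proportional to $f(\xi-Bu)$. Given $\xi$, draw $U$ from $\Pi_\xi$.

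**Lemma 6.1.**

(a) *For measurable $F\ge0$, we have $E\bigl[\int F(\xi-Bu)du\big/\int f(\xi-Bu)du\bigr]=\int F$.*

(b) *The vector $\xi-BU$ has the law of $\xi$, and $\Pi_{\xi-Bu}=\Pi_\xi-u$.*

(c) *For fixed $\xi$, the law $\Pi_\xi$ is continuous in $B$ in total variation.*

(d) *Append to $B$ finitely or countably many rows, forming a square summable matrix $\tilde B$, with new independent errors. The resulting law $\tilde\Pi$ satisfies $E\|\tilde\Pi-\Pi_\xi\|\le E\min(2,\sqrt{\mathcal I}\|\tilde BU\|_2)$.*

*Proof.* Write $\xi=Bs+z$ with $z$ orthogonal to the range of $B$. The ratio in (a) depends only on $z$, and integration over $s$ cancels its denominator. This proves (a). Taking $F=f1_A$ gives the first part of (b), and the second is clear.

Choose $r$ rows of $B$ which form an invertible matrix. Then $f(\xi-Bu)$ is bounded by a constant times the product of the corresponding $r$ factors. The integral of this product is finite and continuous in $B$, so generalized dominated convergence gives (c).

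In (d), $\tilde\Pi$ is proportional to $R(u)\Pi_\xi(du)$, where $R$ is the likelihood ratio of the new rows. Hence $\|\tilde\Pi-\Pi_\xi\|\le\int|R-1|\,d\Pi_\xi$. Since $R$ is independent of $\xi$, the shift bound gives (d). ∎

Let $\Lambda_{K,m}$ be defined like $\Lambda$, using only the indices $i\le K$ and $|j|\le m$. We always take $m$ so large that the $b_j$, or the $D_j$, with $|j|\le m$ span $\mathbb R^q$.

**Lemma 6.2.** *The measure $\Lambda$ is well defined and almost surely equivalent to Lebesgue measure. Moreover:*

(a) *$E\|\Lambda_{K,m}-\Lambda\|\to0$ as $K\to\infty$ and then $m\to\infty$.*

(b) *If $x$ is drawn from $\Lambda$, the random measure $\Lambda-x$ has the law of $\Lambda$.*

(c) *For a convex loss, $\mathcal R(w\wedge M)\uparrow\mathcal R(w)<\infty$ as $M\to\infty$.*

*Proof.* Since $\alpha<2$, we have $\sum J_i^2<\infty$ almost surely. Kakutani's theorem [14] states that products of equivalent measures are equivalent when the squared Hellinger distances are summable. By (6.1), the product $L(h)$ therefore converges, almost surely and in $L^1$ given $J$, to a positive limit. Conditioning on finitely many factors shows that the normalizing integrals are finite.

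Apply Lemma 6.1(b) given $J$, and consider the rows with $i=1$. This yields
$$
E|J_1U_j|^\delta\le2E|Z_1|^\delta\quad\text{in (N)},\qquad E|J_1U|^\delta\le C\quad\text{in (P)},\tag{6.5}
$$
uniformly in $K$ and $m$. Lemma 6.1(d) now proves (a) in case (P).

In case (N), it proves convergence in total variation, as $K\to\infty$, of the conditional law of each $U_j$. So (6.5) holds for $K=\infty$, and the series (2.3) converges because $\sum|b_j|^\delta<\infty$. Some $q$ of the $b_j$ form a basis, and the sum of the corresponding terms has an almost everywhere positive density. Hence so does $\Lambda$. Continuity of translation in $L^1$ gives $\|\Lambda_{\infty,m}-\Lambda\|\to0$, which proves (a).

Statement (b) holds for $\Lambda_{K,m}$ by Lemma 6.1(b), and passes to the limit by (a).

The convergence in (c) follows from Fatou's lemma along near-minimizers $d_M$, since a subsequence of $Vd_M$ either converges or tends to infinity. For finiteness, choose an integer $r$ with $(r+1)\delta>1$ and put
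$$
T(\xi)=\sum_{j}b_j\operatorname*{median}_{i\le2r+1}(\xi_{ij}/J_i).
$$
In case (N) the sum is over $j\in\mathcal L$ with $|j|\le m$. In case (P), $b$ is a fixed finitely supported sequence with $b_0=0$ and $\sum b_jD_j'=I$.

Each median is bounded in modulus by $|J_{2r+1}|^{-1}$ times the $(r+1)$th largest of the $|\xi_{ij}|$. Thus $E|T(\xi)|\le C$, uniformly in $m$. If $x$ is drawn from $\Lambda_{K,m}$, then $T(\xi)-x$ has the law of $T(\xi)$ by Lemma 6.1(b). By (a), $\mathcal R(w\wedge M)\le C$ for every $M$. ∎

### 6.2. Proofs for Theorems 3.1 and 3.4

We show that the sample can be simulated from the experiment (2.2) with small error in total variation.

**Lemma 6.3.** *Let $Z\in\mathbb R^d$ have independent coordinates with absolutely continuous densities and finite Fisher informations, whose average is $\bar{\mathcal I}$. Let $F$ be a matrix with absolute row sums at most $\lambda\le1/2$ and diagonal entries at most $\lambda_0$ in modulus. Suppose that, whenever column $u$ of $F$ is non-zero, $Z_u$ is bounded and $EZ_u^2\le\sigma^2$. Then the total variation distance between the laws of $(I+F)Z$ and $Z$ is at most*
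$$
4\lambda\sigma(d\bar{\mathcal I})^{1/2}+(\lambda_0+2\lambda^2)\,d\,(1+\sigma\bar{\mathcal I}^{1/2}).
$$

*Proof.* Let $\varsigma_t$ be the logarithmic derivative of the density of $Z_t$, evaluated at $Z_t$. For $0\le s\le1$, put $A=(I+sF)^{-1}F$. Differentiating the density of $(I+sF)Z$ in $s$ bounds the distance by
$$
\int_0^1E\Bigl|\sum_{t,u}A_{tu}\varsigma_tZ_u+\operatorname{tr}A\Bigr|\,ds .
$$
This is a direct calculation for smooth compactly supported densities. It extends by approximation in $W^{1,1}$, because $A$ has zero columns wherever $F$ does, so that only bounded $Z_u$ occur.

The absolute row sums of $A$ are at most $2\lambda$, and $|A_{tt}|\le\lambda_0+2\lambda^2$. Since $E\varsigma_t=0$, the terms $\varsigma_t\sum_{u<t}A_{tu}Z_u$ are martingale differences. Their sum has $L^2$ norm at most $2\lambda\sigma(d\bar{\mathcal I})^{1/2}$. The same holds for $u>t$, with time reversed. The Cauchy–Schwarz inequality bounds the diagonal terms and the trace by the second term of the claim. ∎

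Let $\mathcal N=\{1-\ell,\dots,n+\ell\}$, and fix $\varepsilon>0$. Put $\chi(z)=\frac\pi2\min\{1,(|z|/(\varepsilon a)-1)_+\}$. *Mark* each $t\in\mathcal N$ independently with probability $\sin^2\chi(Z_t)$. Let $Z^\bullet_t=Z_t$ for marked $t$, and $Z_t^\bullet=0$ otherwise. The expected number of marks is at most $\varepsilon^{-\alpha}+o(1)$.

**Lemma 6.4.** *Let $\psi_n$, $1/\psi_n$ and $v_n$ be bounded in $\mathcal A$, with $v_{n,0}=O(1/a)$. Write $\Psi z=((\psi_n*z)_t)_{1\le t\le n}$. The total variation distance between the laws of*
$$
\Psi(Z+a^{-1}v_n*Z)\quad\text{and}\quad\Psi\bigl(Z+a^{-1}1_{\mathcal N}(v_n*Z^\bullet)\bigr)
$$
*is at most $C\|v_n\|_1\varepsilon^{1-\alpha/2}+o(1)$, where $C$ depends only on $p$.*

*Proof.* We first remove two boundary effects. Put $Mz=z+a^{-1}v_n*(1_{\mathcal N}z)$. The first vector is $\Psi MZ+x$, where $x=a^{-1}\Psi(v_n*(1_{\mathcal N^c}Z))$. Since $E\sum_t|ax_t|^\delta\le C\|\psi_nv_n\|_{\mathcal A}$, we have $\|x\|_1=O_p(1/a)$.

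Extend vectors of $\mathbb R^n$ by zero. By (6.2), the map $z\mapsto\Psi M(1_{\mathcal N}(\psi_n^{-1}*z))$ differs from the identity of $\mathbb R^n$ by $o(1)$ in $\ell^1$ operator norm. Hence $x=\Psi M\tilde x$, where $\tilde x$ is supported on $\mathcal N$, depends only on the innovations outside $\mathcal N$, and has $\|\tilde x\|_1=O_p(1/a)$. Condition on those innovations. By the shift bound, we may replace $\Psi M(Z+\tilde x)$ by $\Psi MZ$ at cost $o(1)$.

Outside $\mathcal N$, the sequence $MZ-Z$ depends only on the innovations in $\mathcal N$, and its $\ell^1$ norm is $O_p(1/a)$ by the same moment bound. Conditioning on these innovations, we may delete this part too, at cost $o(1)$.

It remains to compare $(I+A)Z$ and $(I+AP)Z$ in $\mathbb R^{\mathcal N}$. Here $A=(v_{n,t-u}/a)_{t,u\in\mathcal N}$, and $P$ is the projection on the marked coordinates. We have
$$
I+A=(I+AP)(I+F),\qquad F=(I+AP)^{-1}A(I-P).
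$$
The marked columns of $F$ vanish. For large $n$, its absolute row sums are at most $2\|v_n\|_1/a$, and its diagonal entries are $O(a^{-2})$.

Given the set of marks, the $Z_t$ are independent, with densities proportional to $p\sin^2\chi$ or $p\cos^2\chi$. The unmarked ones are bounded by $2\varepsilon a$. By (6.3), their second moment is at most $\sigma^2=C\varepsilon^{2-\alpha}a^2/n$. The average Fisher information satisfies
$$
E\bar{\mathcal I}=4\int\{(\sqrt p\sin\chi)'^2+(\sqrt p\cos\chi)'^2\}=\mathcal I+4\int p\chi'^2=\mathcal I+o(1).
$$
Apply Lemma 6.3 given the marks, and then Jensen's inequality. The resulting bound is $C\|v_n\|_1\varepsilon^{1-\alpha/2}+O(n/a^2+\sqrt n/a)$. ∎

**Lemma 6.5.** *There are Markov kernels $\mathcal K_n^{m,\varepsilon}$, not depending on $h$, such that for every $h\in H$,*
$$
\limsup_{n\to\infty}\|P_{n,h}-\mathcal K_n^{m,\varepsilon}Q_h\|\to0\qquad\text{as }m\to\infty,\ \varepsilon\to0 .
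$$

*Proof.* In both cases the filter under $P_{n,h}$ is $\psi e^{h_n/a}$, where $h_n\to h$ in $\mathcal A_0$. Let $h^m$ be the restriction of $h$ to $|j|\le m$. Expanding in power series,
$$
\psi e^{h_n/a}=\psi(1+h^m/a)(1+v_n/a),\qquad v_n=h_n-h^m+r_n/a,
$$
with $r_n$ bounded in $\mathcal A$. Use Lemma 6.4 with $\psi_n=\psi(1+h^m/a)$ and with a large number $R$ in place of $\varepsilon$. There are no marks with probability at least $1-R^{-\alpha}-o(1)$. So deleting the last factor costs asymptotically at most
$$
\inf_{R>0}\{R^{-\alpha}+C\|h-h^m\|_1R^{1-\alpha/2}\},
$$
which tends to zero as $m\to\infty$.

Use Lemma 6.4 again, with $\psi_n=\psi$ and $v_n=h^m$. At the further cost $C\|h\|_1\varepsilon^{1-\alpha/2}$, the sample becomes a function, not depending on $h$, of
$$
\tilde Z=Z+a^{-1}1_{\mathcal N}(h^m*Z^\bullet).
$$

There are $O_p(1)$ marks. With probability tending to one, they are more than $2m$ away from each other and from the ends of $\mathcal N$. The only coordinates which involve $h$ are then
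$$
\tilde Z_{s+j}=Z_{s+j}+h_jZ_s/a,\qquad s\text{ marked},\ 0<|j|\le m .
$$
The finite set of marked values $Z_s/a$ converges in law to a thinning of $\{J_i\}$. By Skorokhod's representation, we can couple the marks and marked values with $J$, independently of $\xi$, as follows. With probability tending to one, the marked $s$ correspond to distinct indices $i(s)$, and $\max_s|Z_s/a-J_{i(s)}|=o_p(1)$.

The kernel draws the marks, the marked values and the indices from their conditional law given $J$. It sets $\tilde Z_{s+j}=Y_{i(s),j}$ for $0<|j|\le m$, and draws all other coordinates from their laws given the marks. The unmarked density tends to $p$ in $L^1$. By the shift bound, the error made in these $O_p(1)$ coordinates tends to zero. ∎

*Proof of Theorem 3.1.* By Lemma 6.2(c), it suffices to treat a uniformly continuous $w$ with $0\le w\le1$. In case (N), let $H_m$ be spanned by the $\mathbf e_j$ with $j\in\mathcal L$ and $|j|\le m$. In case (P), let $H_m=H$.

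Let $\Pi^m$ be the law on $H_m$ with density proportional to $L$. Its image under $\eta$ is $\Lambda_{\infty,m}$ in case (N) and $\Lambda$ in case (P). Let $\mathcal R_m(w)$ be defined like $\mathcal R(w)$ from this image. Then $\mathcal R_m(w)\to\mathcal R(w)$ by Lemma 6.2.

Choose a cube $\mathcal C_m\subset H_m$ so large that its uniform law $\mu_m$ satisfies
$$
\int E\,\Pi^m\{u:h+u\notin\mathcal C_m\}\,\mu_m(dh)\le1/m .
$$
This is possible because $E\Pi^m$ is a fixed probability measure.

Under $Q_h$, the posterior for the Lebesgue prior on $H_m$ is $\Pi^m+h$. The posterior for $\mu_m$ is its normalized restriction to $\mathcal C_m$, and their distance is the mass outside $\mathcal C_m$. So the Bayes risk for estimating $\eta(h)$ in the experiment (2.2) is at least $\mathcal R_m(w)-1/m$.

The composition of $a(T_n-\theta_0)$ with a kernel of Lemma 6.5 is a randomized estimator in that experiment. Recall that $a(\theta_{n,h}-\theta_0)\to\eta(h)$. Keeping $\mu_m$ fixed, Lemma 6.5 and bounded convergence give
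$$
\liminf_n\int E_{n,h}w\bigl(a(T_n-\theta_{n,h})\bigr)\mu_m(dh)\ge\mathcal R_m(w)-1/m .
$$
Let $m\to\infty$. ∎

*Proof of Theorem 3.4.* Choose $h\in H$ with $|\eta(h)|=2$, and put
$$
\varrho(x)=\prod_j\int\sqrt{p(z)p(z-xh_j)}\,dz .
$$
By (6.1), $1-\varrho(x)\le\min(1,Cx^2)$. Let $\nu$ be the intensity measure of $\{J_i\}$, which is homogeneous of degree $-\alpha$. The Hellinger affinity of $Q_0$ and $Q_{uh}$ is
$$
E\prod_i\varrho(uJ_i)=\exp\Bigl\{-u^\alpha\int(1-\varrho)\,d\nu\Bigr\},
$$
and the integral is finite. One minus the total variation distance is at least half the squared affinity. By Lemma 6.5, the sum of the errors of any tests between $P_{n,0}$ and $P_{n,uh}$ thus has lower limit at least $\frac12\exp(-Cu^\alpha)$.

For the test which rejects when $a|T_n-\theta_0|\ge u$, regularity shows that each error has upper limit at most $P(|T|\ge u)$. ∎

### 6.3. Proofs for Theorems 3.2 and 3.3

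In Lemmas 6.6–6.8 we write $c$ and $\psi$ for $c_n$ and $e^{c_n}$. Both $\psi$ and $\psi^{-1}$ are bounded in $\mathcal A$.

We write $V_n=\tilde O(n^s)$ if $n^{-s-\varepsilon}V_n\to0$ in probability for every $\varepsilon>0$. We call $V_n$ *negligible* if it is $\tilde O(n^{-\kappa})$ for some $\kappa>0$. These statements are always uniform in $i\le k$ and $|j|\le k$. For bounds derived from moments, this uniformity follows from a union bound.

Let $\tau_1,\tau_2,\dots$ be the positions of the largest $|Z_t|$, $1\le t\le n$, in decreasing order of size. Put
$$
J_{ni}=Z_{\tau_i}/a,\qquad \xi^n_{ij}=Z_{\tau_i+j}.
$$
By regular variation, $|Z_{\tau_i}|=n^{1/\alpha+o_p(1)}$ uniformly in $i\le k+1$. With probability $1-O(1/k)$, the positions $\tau_1,\dots,\tau_{k+1}$ are at least $n/k^3$ away from each other and from $0$ and $n$. We work on this event.

Let $\mathcal F_n$ be generated by these $k+1$ positions and their values. Given $\mathcal F_n$, the other innovations are independent. Each has density $p$, or $p$ conditioned on $|z|<|Z_{\tau_{k+1}}|$. So their conditional absolute moments do not exceed those of $p$.

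The conditioning removes mass $O_p(k/n)$. Hence, on an enlarged probability space, the array $(\xi^n_{ij})_{i\le k,\,0<|j|\le k}$ coincides, with probability tending to one, with an i.i.d. array of density $p$ which is independent of $\mathcal F_n$.

**Lemma 6.6.** *With probability tending to one, $|t_i-\tau_i|\le C$ for all $i\le k$.*

*Proof.* By Assumption 2.1(i), $P(|Z_1|\le(1+s)x\mid|Z_1|>x)\le Cs$. Conditioning on $|Z_{\tau_{i+1}}|$ and summing over $i$ gives
$$
P\bigl(|Z_{\tau_i}|>(1+k^{-3})|Z_{\tau_{i+1}}|\text{ for all }i\le k\bigr)\ge1-C/k.\tag{6.6}
$$

Call $Z_t$ large if $|Z_t|>n^{3/(4\alpha)}$. With probability tending to one, the large innovations in $\mathcal N$ all lie in $[1,n]$ and are more than $2\ell$ apart. By (6.2) with $r$ close to $\alpha$,
$$
\max_{t\le n}\Bigl|\sum_{|j|>\ell}\psi_jZ_{t-j}\Bigr|=\tilde O(n^{1/\alpha}\ell^{-1/\delta})=\tilde O(n^{3/(4\alpha)}).
$$
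Thus, up to a uniform error $\tilde O(n^{3/(4\alpha)})$, we have $X_t=\psi_{t-\tau_i}Z_{\tau_i}$ when $|t-\tau_i|\le\ell$ for some $i\le k$, and $|X_t|\le\|\psi\|_\infty|Z_{\tau_{k+1}}|$ otherwise.

This error is smaller than the gaps in (6.6). By induction on $i$, the point $t_i$ lies within $\ell$ of $\tau_i$ and satisfies $|\psi_{t_i-\tau_i}|\ge\|\psi\|_\infty/2$. Since $\|\psi\|_\infty$ is bounded away from zero, (6.2) bounds $|t_i-\tau_i|$. ∎

Define $\Delta_i$ by $W_i=Z_{\tau_i}e^{\mathrm i\tau_i\omega}\psi\,(1+\Delta_i)$.

**Lemma 6.7.**

(a) *$\|\Delta_i\|_1$ is negligible, and $\|\Delta_i\|_2=\tilde O(n^{-1/(2\alpha)})$.*

(b) *$S_i/Z_{\tau_i}=1+\tilde O(n^{-1/\alpha})$, and $Z_{\tau_i}(\hat c_{ij}-c_j)-\xi^n_{ij}$ is negligible for $0<|j|\le k$.*

(c) *If $y=y_n$ is non-random and bounded in $\mathcal A_0$, then*
$$
Z_{\tau_1}\langle y,\Delta_1\rangle=\sum_{0<|j|\le k}y_j\xi^n_{1j}+o_p(1),\qquad Z_{\tau_1}\langle y,|\Delta_1|^2\rangle=o_p(1),
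$$
*where $|\Delta_1|^2$ denotes the function $|\Delta_1(\omega)|^2$.*

*Proof.* Fix $i$, and write $\tau=\tau_i$ and $\Delta=\Delta_i$. By Lemma 6.6, the set $\mathcal W=\{j:|\tau+j-t_i|\le N\}$ is one of boundedly many translates of $[-N,N]$. We may therefore treat it as fixed. All moments below are conditional on $\mathcal F_n$.

Let $z_j=Z_{\tau+j}$, except that the $k+1$ largest innovations are replaced by zero. Put $\zeta=1_{\mathcal W}z$. Then
$$
Z_\tau\Delta=\zeta+\psi^{-1}*(r^1+r^2+r^3),
$$
where
$$
r^1_j=\sum_s\{1_{\mathcal W}(j)-1_{\mathcal W}(s)\}\psi_{j-s}z_s,\qquad r^2=-Z_\tau1_{\mathcal W^c}\psi,
$$
and $r^3$ is the contribution to the window of the other $k$ largest innovations.

*The remainders.* Let $x$ be non-random with $\|x\|_{\mathcal A}\le Ck$. For a given $l$, at most $2|l|$ pairs $(s,s+l)$ have exactly one member in $\mathcal W$. Hence $\sum_jE|r_j^1|^\delta\le C$. Also $E|r^1_j|^\delta\le C/N$ for $|j|\le N/2$. Splitting the sum at $N/2$, we get $E|\langle x,r^1\rangle|^\delta\le Ck/N$. Further, (6.2) gives
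$$
\|r^2\|_1=\tilde O(n^{1/\alpha-1/(2\delta)}),\qquad |\langle x,r^2\rangle|+\|r^3\|_1=\tilde O(n^{1/\alpha-1/\delta}).
$$
Recall that $\delta<\alpha$ and that $\psi^{-1}$ is bounded in $\mathcal A$. For some $\kappa>0$ and every such $x$, it follows that
$$
\|Z_\tau\Delta-\zeta\|_1=\tilde O(n^{1/(2\alpha)-\kappa}),\qquad\langle x,Z_\tau\Delta-\zeta\rangle=\tilde O(n^{-\kappa}).\tag{6.7}
$$

*The linear term.* Consider a sum of $O(N)$ variables with bounded moments of every order $r<\alpha$. Its $r$th absolute moment is $O(N^{\max(1,r)})$. So it is $\tilde O(n^{s_0})$, where
$$
s_0=\tfrac12\max(1,1/\alpha)<1/\alpha .
$$
This applies to $\|\zeta\|_1$. Moreover, $E\|\zeta\|_2^r\le CN$, so $\|\zeta\|_2=\tilde O(n^{1/(2\alpha)})$. Together with (6.7), this proves (a). The first part of (c) follows from (6.7) and $E|\sum_{|j|>k}y_j\zeta_j|^\delta\le C/k$.

*The quadratic terms.* For $s\ne t$, the product $\zeta_s\zeta_t$ has bounded moments of every order $r<\alpha$, by independence. The sum $\sum_s\zeta_s\zeta_{j-s}$ has at most one diagonal term, which is $\tilde O(1)$. So this sum is $\tilde O(n^{s_0})$. By (6.2), the same holds for $\sum_{l\ne0}y_l\sum_s\zeta_s\zeta_{s+l}$.

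By (6.7) and the Cauchy–Schwarz inequality, replacing $\zeta$ by $Z_\tau\Delta$ changes these expressions by $\tilde O(n^{1/\alpha-\kappa})$. Hence $Z_\tau(\Delta^2)_j$ and $Z_\tau\langle y,|\Delta|^2\rangle$ are negligible. This completes (c).

*The logarithm.* When $\|\Delta\|_1<1/2$, uniqueness in (2.1) gives $s_i=\tau$ and
$$
\log(S_i/Z_\tau)+\hat c_i=c+\log(1+\Delta).
$$
Every Fourier coefficient of $\log(1+\Delta)-\Delta+\Delta^2/2$ is bounded by $C\|\Delta\|_1\|\Delta\|_2^2$. By (a), this is negligible even after multiplication by $Z_\tau$. Now use (6.7) with $x=\mathbf e_j$. Since $\zeta_0=0$ and $\zeta_j=\xi^n_{ij}$ for $0<|j|\le k$, we obtain (b). ∎

The estimate $\hat p$ depends on the same data as the $\hat c_i$. We deal with this by enclosing it between non-random functions.

**Lemma 6.8.** *There are non-random functions $0\le p_n^-\le p\le p_n^+$ with $\int(p_n^+-p_n^-)\le C\beta^{\delta/4}$ such that, with probability tending to one,*
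$$
p_n^-(x)\le\hat p\bigl((1+\varepsilon_1)(x+\varepsilon_2)\bigr)\le p_n^+(x)\qquad\text{for all }x\in\mathbb R,\ |\varepsilon_1|,|\varepsilon_2|\le\beta^2 .
$$

*Proof.* We have $e^{-\hat c_1}=(S_1/Z_{\tau_1})\psi^{-1}(1+\Delta_1)^{-1}$. Hence $\|e^{-\hat c_1}-\psi^{-1}\|_2=\tilde O(n^{-1/(2\alpha)})$ by Lemma 6.7. Moreover,
$$
|\hat Z_t-Z_t|\le\|e^{-\hat c_1}-\psi^{-1}\|_2\Bigl(\sum_{|j|\le\ell}X_{t-j}^2\Bigr)^{1/2}+\Bigl|\sum_{|j|>\ell}(\psi^{-1})_jX_{t-j}\Bigr| .
$$
The square root has $\delta$th moment $O(\ell^{\delta/r})$ for every $r\in[\delta,\alpha)$, and the last term has $\delta$th moment $O(1/\ell)$. So $n^{-1}\sum_t|\hat Z_t-Z_t|^\delta$ is negligible.

The triangular kernel is Hölder continuous of order $\delta$. Replacing $\hat Z_t$ by $Z_t$ therefore changes $\hat p$, uniformly, by at most $C\beta^{-1-\delta}$ times a negligible quantity. The kernel estimate based on the $Z_t$ has bias $O(\beta^{1/2})$. Integration by parts bounds its random error by $2/\beta$ times the Kolmogorov distance of the empirical law, which is $O_p(n^{-1/2})$.

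Put $R=\beta^{-1/4}$. We have shown that $\sup_{|x|\le R}|\hat p(x)-p(x)|\le C\beta^{1/2}$ with probability tending to one. Since $p$ is Hölder continuous, for a larger $C$ we may take
$$
p_n^+=p+C\beta^{1/2}1_{[-2R,2R]},\qquad p_n^-=(p-C\beta^{1/2})_+1_{[-R/2,R/2]} .
$$
The bound on the integral follows from $P(|Z_1|>R/2)\le CR^{-\delta}$. ∎

*Proof of Theorem 3.2.* Let $\Pi_n^\circ$ be the law whose density is proportional to
$$
f_n(u)=\prod_{i\le k}\ \prod_{j\in\mathcal L,\,|j|\le k}p(\xi^n_{ij}-J_{ni}u_j)\qquad\text{in (N)},
$$
$$
f_n(u)=\prod_{i\le k}\ \prod_{0<|j|\le k}p(\xi^n_{ij}-J_{ni}D_{nj}'u)\qquad\text{in (P)},
$$
where $D_{nj}=\partial c_j(\theta_n)/\partial\theta$. By the coupling above, we may treat $\xi^n$ as i.i.d. and independent of $\mathcal F_n$. Then Lemma 6.1 applies given $\mathcal F_n$, and (6.5) holds with $J_{n1}$ in place of $J_1$.

*Step 1: replacing the estimated likelihood.* Let $\hat f_n$ be the unnormalized density used by the procedure. We write it as a function of $u_j=a(c_j^*-c_{n,j})$ in case (N), and of $u=a(\theta-\theta_n)$ in case (P). Define $f_n^\pm$ like $f_n$, with $p_n^\pm$ in place of $p$.

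In case (N), Lemmas 6.7(b) and 6.8 give $f_n^-\le\hat f_n\le f_n^+$ everywhere, with probability tending to one.

In case (P), the same holds on the ball $|u|\le n^{1/(4\alpha)}$. Indeed, linearizing $c_j(\theta)$ there changes the arguments of $\hat p$ by $O(|S_i||u|^2/a^2)$, which is negligible. By (6.5), the $\Pi_n^\circ$-mass outside the ball is $o_p(1)$.

Moreover, $\hat f_n$ vanishes outside this ball with probability tending to one. For if (4.1) is positive at $\theta$, then $|\hat c_{1j}-c_j(\theta)|\le\beta^{-1/4}/|S_1|$ for $0<|j|\le k$. Hence
$$
\max_{|j|\le k}|c_j(\theta)-c_j(\theta_n)|=\tilde O(n^{-1/\alpha}).
$$
By injectivity and compactness, all such $\theta$ tend uniformly to $\theta_0$. The rank condition then gives $|\theta-\theta_n|=\tilde O(n^{-1/\alpha})$.

In both cases there are at most $2k^2$ factors. By Lemma 6.1(a),
$$
E\,\frac{\int(f_n^+-f_n^-)}{\int f_n}\le\Bigl(\int p_n^+\Bigr)^{2k^2}-\Bigl(\int p_n^-\Bigr)^{2k^2}=O(k^2\beta^{\delta/4})\to0 .
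$$
Thus $\int|\hat f_n-f_n|/\int f_n\to0$ in probability. We can therefore couple the vector drawn by the procedure with a vector $U$ drawn from $\Pi_n^\circ$, so that they agree with probability tending to one. In case (P), this says that $a(\theta^*-\theta_n)=U+o_p(1)$.

*Step 2: linearization in case (N).* Put $v=c^*-\hat c_1$. By Lemma 6.7(b), $av_j-U_j+\xi^n_{1j}/J_{n1}$ is negligible for $0<|j|\le k$, where $U_j=0$ for $j\notin\mathcal L$. All other $v_j$ vanish. By (6.5), $\|v\|_1=\tilde O(n^{-1/\alpha})$.

Let $g_n=|e^{c_n}|^2$ and $y_n=\varphi(\cdot;\theta_n)g_n$. Then $y_n\to y$ in $\mathcal A^q$, and $y_{n,0}=0$ for large $n$. We have
$$
|e^{c^*}|^2=(Z_{\tau_1}/S_1)^2g_n|1+\Delta_1|^2|e^v|^2 ,
$$
which tends uniformly to $g$ in probability. Expanding the last two factors gives
$$
(S_1/Z_{\tau_1})^2G(\theta_n;|e^{c^*}|^2)=2\langle y_n,\Delta_1+v\rangle+\langle y_n,|\Delta_1|^2\rangle+O\bigl(\|v\|_1(\|v\|_1+\|\Delta_1\|_1)\bigr).
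$$
By Lemma 6.7, the last two terms are $o_p(1/a)$, and the $\xi^n_{1j}$ cancel in the first. With $b_{nj}=-2\Gamma^{-1}y_{n,j}$, equations (6.4) and (6.5) yield
$$
a(\theta^*-\theta_n)=\sum_{j\in\mathcal L,\,|j|\le k}b_{nj}U_j+o_p(1).
$$
By (6.2) and (6.5),
$$
E\Bigl|J_{n1}\sum_{m<|j|\le k}b_{nj}U_j\Bigr|^\delta\le C/m .
$$
So the lags $|j|>m$ contribute an amount which tends to zero in probability as $n\to\infty$ and then $m\to\infty$.

*Step 3: passage to the limit.* In case (N), keep only the coordinates $|j|\le m$; they are independent of the others under $\Pi_n^\circ$. In both cases, delete the factors with $i>K$ or $|j|>m$. Lemma 6.1(d) bounds the effect of this in terms of
$$
\|\tilde BU\|_2^2\le C|U|^2\Bigl\{\sum_{i>K}J_{ni}^2+\sum_iJ_{ni}^2\sum_{|j|>m}\bar c_j^2\Bigr\}.
$$
Here $U$ is drawn from the reduced law, and the second term is absent in case (N).

On the event $|J_{n,K+1}|\le\varepsilon$, the first sum is at most $a^{-2}\sum_{t\le n}Z_t^21\{|Z_t|\le\varepsilon a\}$. By (6.3) and (6.5), the bound therefore tends to zero in probability as $n\to\infty$, $K\to\infty$ and $m\to\infty$, in that order.

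For fixed $K$ and $m$, we have $(J_{ni})_{i\le K}\Rightarrow(J_i)_{i\le K}$, $b_{nj}\to b_j$ and $D_{nj}\to D_j$. By Lemma 6.1(c), the reduced random measure on $\mathbb R^q$ converges in law to $\Lambda_{K,m}$.

All the approximations above hold in the joint probability of the data and the draws. They therefore hold in probability for the Prokhorov distance between the conditional laws. Lemma 6.2(a) and the approximation theorem for iterated weak limits [3, Theorem 3.2] give $\hat\Lambda_n\Rightarrow\Lambda$. ∎

*Proof of Theorem 3.3.* For a probability measure $P$ on $\mathbb R^q$, put
$$
F_P(d)=\int\{w_0(d-Vx)-w_0(-Vx)\}\,P(dx).
$$
This is convex in $d$. It is weakly continuous in $P$, since the integrand is bounded and continuous.

Suppose that $P$ is equivalent to Lebesgue measure. Then $F_P$ is strictly convex, because $w_0$ is not affine on any line. It also tends to infinity along every ray, by dominated convergence applied to $F_P(td)/t$. So it has a unique minimizer $d(P)$, and $d(P-x)=d(P)-Vx$. By convexity, minimizers of $F_{P_n}$ converge to $d(P)$ whenever $P_n\to P$ weakly.

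Theorem 3.2 now gives $aV(\hat\theta_n-\theta_n)\Rightarrow d(\Lambda)$. By Lemma 6.2(b),
$$
Ew_0(d(\Lambda))=E\int w_0(d(\Lambda)-Vx)\,\Lambda(dx)=\mathcal R(w),
$$
which is finite by Lemma 6.2(c). This proves (i).

Similarly, $a(\hat q_\gamma-v'\theta_n)\Rightarrow q_\gamma(\Lambda)$, the $\gamma$-quantile of $v'x$ under $\Lambda$. By Lemma 6.2(b), this limit has the law of $q_\gamma(\Lambda)-v'x$, where $x$ is drawn from $\Lambda$. That variable has no atom at zero and is positive with probability $\gamma$. This proves (ii).

For (iii), let $r(\Lambda)$ be the $(1-\gamma)$-quantile of $|x-d(\Lambda)|$ under $\Lambda$. This functional is translation invariant, and it is weakly continuous at measures equivalent to Lebesgue measure. If $\hat r_n$ is the radius of $C_n$, then
$$
a(\hat\theta_n-\theta_n,\hat r_n)\Rightarrow(d(\Lambda),r(\Lambda)).
$$
By Lemma 6.2(b), $|d(\Lambda)|-r(\Lambda)$ has the law of $|d(\Lambda)-x|-r(\Lambda)$. The latter has no atom at zero and is negative with probability $1-\gamma$. ∎
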